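\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{defi}[lemm]{Definition}

\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\cO{\mathcal{O}}
\def\cH{\mathcal{H}}
\def\fo{\mathfrak{o}}
\def\fp{\mathfrak{p}}
\def\fg{\mathfrak{g}}
\def\fS{\mathfrak{S}}
\def\ra{\rightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Rigid mirrors of Fano hypersurfaces]{Rigid Calabi-Yau mirrors of Fano hypersurfaces in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under an arithmetic condition on $(k,n)$, we construct a compact
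Calabi-Yau mirror for the smooth Fano hypersurfaces of $G(k,n)$
whose degree divides $n$, and we prove the mirror duality of Hodge
numbers in every dimension. In particular the hyperplane sections
of $G(3,11)$ and $G(4,9)$, which are Fano manifolds of Calabi-Yau
type, are mirror to two rigid Calabi-Yau threefolds parametrizing
cyclic configurations of points.
\end{abstract}

\maketitle

\section{Introduction}

A rigid Calabi-Yau threefold has $h^{2,1}=0$, so no K\"ahler
threefold can have the mirror Hodge diamond. Candelas, Derrick and
Parkes \cite{cdp}, and Schimmrigk \cite{sch}, proposed that the
mirror should be a Fano variety of larger dimension, the basic
example being the cubic sevenfold. This led Iliev and Manivel
\cite{im} to define Fano manifolds of Calabi-Yau type, and to find
new ones inside homogeneous spaces. The largest of these are the
hyperplane sections of $G(4,9)$ and $G(3,11)$. They asked whether
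such manifolds take part in some version of mirror symmetry, and
they suggested a systematic comparison with rigid Calabi-Yau threefolds.

For toric varieties the picture has been explained by Aspinwall and
Greene \cite{ag}, and by Batyrev and Borisov \cite{bb1,bb2}.
Grassmannians have Landau-Ginzburg mirrors \cite{ehx,mr}, from which
mirrors of their Calabi-Yau complete intersections were derived in
\cite{bcks}. To our knowledge, no compact Calabi-Yau mirror has been
proposed for the two hyperplane sections above.

In this paper we construct these mirrors. For $G(3,11)$, take the
space of cyclically labelled points $x_1,\ldots,x_{11}$ of $\PP^2$
such that $x_i,x_{i+1},x_{i+3}$ are collinear for each $i$. For
$G(4,9)$, take nine points of $\PP^3$ such that
$x_i,x_{i+1},x_{i+2},x_{i+4}$ are coplanar for each $i$. We prove
that, modulo projective equivalence and after discarding degenerate
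configurations, these spaces have minimal models which are rigid
Calabi-Yau threefolds (Corollary \ref{three}). Their Picard numbers
are $44$ and $45$, the numbers of moduli of the two Fano manifolds.
The minimal models may have terminal singularities, and rigid means
that their third intersection cohomology group has rank two.

These are two cases of a general result (Theorem \ref{main}).
When $k$ and $n$ are coprime, a smooth hypersurface
$X\subset G(k,n)$ of degree $d$ dividing $n$ has a Calabi-Yau category
of dimension $m=k(n-k)+1-2n/d$, discovered by Kuznetsov \cite{kuz}.
Suppose that no sum of $k$ roots of unity of order dividing $n$
vanishes. We construct a projective Calabi-Yau variety $Y$ of
dimension $m$, with canonical singularities, such that
$$E_{st}(Y;u,v)=(-u)^mE_{red}(X;u^{-1},v).$$
Here $E_{red}(X)$ is the Hodge polynomial of $X$ from which the
exceptional bundles have been subtracted.

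The variety $Y$ is cut out by terms of the superpotential of Marsh
and Rietsch \cite{mr}. It is far from being a generic complete
intersection, and we never resolve its singularities explicitly. We
compute its $p$-adic volume instead, in the spirit of
\cite{bat2,ito,gwz}. This volume is the leading coefficient of an
Igusa zeta function, which is determined by an oscillatory integral
on the Grassmannian. The integral is evaluated in the Appendix in
terms of Hall-Littlewood polynomials. Its analogue over a finite
field is known to be governed by exterior powers of Kloosterman
sheaves \cite{hny,lt,zel,cgz}. The closest geometric precedent is
the work of Sink \cite{sink}. He found K3 surfaces among the
realization spaces of $10_3$ configurations, and suggested that
$n_3$ configurations should give Calabi-Yau varieties.

We prove mirror symmetry at the level of Hodge numbers. We do not
compare the Yukawa cubic of $X$ with the Gromov-Witten invariants of
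$Y$, nor do we decide whether $Y$ has a crepant resolution. The
quadric sections of Mukai varieties studied in \cite{im} are not
covered by our hypothesis.

\section{Definitions and main result}

Throughout the paper $1\le k<n$, and $\Sigma=G(k,n)$ has dimension
$N=k(n-k)$. We write $n=dr$ with $r\ge 2$, and we suppose that
$$m=N+1-2r\ge 1.$$
We also make the following hypothesis:

\smallskip
\noindent (H) {\it A sum of $k$ complex $n$-th roots of unity,
distinct or not, is never zero.}

\smallskip
\noindent It forces $k$ and $n$ to be coprime. By \cite{ll}, it holds
exactly when $k$ is not a sum of prime divisors of $n$, repetitions
being allowed. For example it holds when $n$ is a prime power coprime
to $k$.

\subsection{Hodge polynomials}

We denote by $E(Z)=E(Z;u,v)$ the Hodge-Deligne polynomial of a complex
variety $Z$. Let $P_\Sigma(t)$ be the Gaussian binomial coefficient
such that $E(\Sigma)=P_\Sigma(uv)$. Since $k$ and $n$ are coprime,
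$$R(t)=P_\Sigma(t)\frac{1-t}{1-t^r}$$
is a monic palindromic polynomial, of degree $N+1-r=m+r$.

Let $X\subset\Sigma$ be a smooth hypersurface of degree $d$. Its
Calabi-Yau category is the orthogonal to a collection of $(r-1)R(1)$
exceptional bundles \cite[Corollary 4.4]{kuz}. This motivates the next
definition, although we will make no use of derived categories.

\begin{defi}
The {\it reduced Hodge polynomial} of $X$ is
$$E_{red}(X)=(uv)^{1-r}\Big(E(X)-\big(1+uv+\cdots+(uv)^{r-2}\big)R(uv)\Big).$$
\end{defi}

By the Lefschetz theorem, $E(X)=A(uv)+(-1)^mH(u,v)$. Here $H$ is
homogeneous of degree $N-1$ and its coefficients are the Hodge numbers
of the vanishing cohomology. The polynomial $A$ is palindromic, and
$$\Pi(t)=P_\Sigma(t)-tA(t)$$
is the part of $(1-t)P_\Sigma(t)$ of degree at most $N/2$. Therefore
\begin{equation}\label{red}
\begin{split}
E_{red}(X)&=A_{red}(uv)+(-1)^m(uv)^{1-r}H(u,v),\\
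A_{red}(t)&=t^{-r}\big(R(t)-\Pi(t)\big).
\end{split}
\end{equation}
The definition shows that $A_{red}(t)=t^mA_{red}(1/t)$. Moreover
$R-\Pi-t^rR=(1-t)P_\Sigma-\Pi$ has no term of degree at most
$(N+1)/2$. So $A_{red}$ and $R$ agree in degrees at most $m/2$. In
particular $A_{red}$ is a polynomial with constant term $1$, and it
has no linear term if $m\ge 2$.

By a {\it Calabi-Yau variety} we mean a normal projective variety $Y$
with canonical singularities, whose canonical sheaf is generated by a
form $\omega$. Choose a smooth projective birational model on which
$\mathrm{div}(\omega)=\sum(b_j-1)D_j$, where $\sum D_j$ has simple
normal crossings. Let $D_K$ be the intersection of the $D_j$ for
$j\in K$, and $D_K^\circ$ the complement in $D_K$ of the other
divisors. Batyrev's stringy function \cite{bat1} is
\begin{equation}\label{stringy}
\begin{split}
E_{st}(Y)&=\sum_KE(D_K^\circ)\prod_{j\in K}\frac{uv-1}{(uv)^{b_j}-1}\\
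&=\sum_KE(D_K)\prod_{j\in K}\Big(\frac{uv-1}{(uv)^{b_j}-1}-1\Big).
\end{split}
\end{equation}
It does not depend on the model.

\subsection{The mirror variety}

We describe the superpotential of \cite{mr} through difference
equations, as is done for frieze patterns in \cite{most}. Consider
sequences $(x_i)_{i\in\ZZ}$ in $\CC^k$ such that $x_{i+n}=zx_i$ for some
scalar $z\ne0$, and such that all the matrices
$g_i=(x_i,\ldots,x_{i+k-1})$ are invertible. Up to the action of
$GL_k$, they are parametrized by
$$U=\Sigma^\circ\times\GG_m.$$
Here $\Sigma^\circ$ is the open subset of the Grassmannian where the
$n$ cyclically consecutive minors $p_1,\ldots,p_n$ of
$(x_1,\ldots,x_n)$ are non-zero. There are unique relations
$$x_{i+k}=a_{i,1}x_{i+k-1}+\cdots+a_{i,k}x_i,$$
with $n$-periodic coefficients and $a_{i,k}\ne 0$. Equivalently
$g_{i+1}=g_iC_i$, where $C_i$ is the companion matrix with ones below
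the diagonal and last column $(a_{i,k},\ldots,a_{i,1})$. We have
$C_1\cdots C_n=z$. Let
$$w_i=a_{i,1}=\tr C_i=
\frac{\det(x_i,\ldots,x_{i+k-2},x_{i+k})}{\det(x_i,\ldots,x_{i+k-1})}.$$
The superpotential is $W=w_1+\cdots+w_n$. We split it into $r$ blocks,
$$W_\alpha=\sum_{(\alpha-1)d<i\le\alpha d}w_i,\qquad 1\le\alpha\le r.$$

The torus $T=\GG_m^n$ acts on $U$. An element $\tau$ multiplies $x_i$
by $t_i$, where $t_{i+k}/t_{i+k-1}=\tau_i$. It multiplies $w_i$ by
$\tau_i$ and $z$ by $\tau_1\cdots\tau_n$. The kernel $T_0$ of the latter
character acts on $\Sigma$ as the diagonal torus of $PGL_n$. Since $k$
and $n$ are coprime, every point which is semistable for the symmetric
linearization is stable, with trivial stabilizer. So the GIT quotient
$B=\Sigma/\!/T_0$ is smooth and projective. The invariant section
$p_1\cdots p_n$ shows that $\Sigma^\circ$ consists of stable points.
Hence $U$ is a $T$-torsor over an open subset of $B$.

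Let $U_d\ra U$ be the \'etale cover $s^d=z$. Let $T_r\simeq\GG_m^r$ be
the subtorus of $T$ where $\tau_i$ takes a constant value
$\lambda_\alpha$ on each block. Its action lifts to $U_d$ by
$s\mapsto\lambda_1\cdots\lambda_rs$.

\begin{defi}
The {\it open mirror} of $X$ is the subscheme
$$Y^\circ=\{W_1=\cdots=W_r=0\}/T_r\quad\subset\quad V=U_d/T_r.$$
\end{defi}

For $d=1$, it parametrizes the cyclically labelled configurations of
$n$ points in $\PP^{k-1}$ such that any $k$ consecutive points are
independent, while $x_{i+k}$ lies in the hyperplane spanned by
$x_i,\ldots,x_{i+k-2}$.

With the normalization $g_1=1$, consider the volume forms
$$\Omega_\Sigma=\frac{dx_{k+1}\wedge\cdots\wedge dx_n}{p_1\cdots p_n},
\qquad\Omega=\Omega_\Sigma\wedge\frac{ds}{s}$$
on $\Sigma^\circ$ and $U_d$. The form $\Omega$ is $T_r$-invariant. By
contraction with the generators of the action, it gives a volume form
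$\Omega_V$ on $V$. The function $\zeta=W_1\cdots W_r/s$ descends to
$V$, and we set $\eta=\Omega_V/\zeta$. All these objects are defined
over $\QQ$.

\begin{theo}\label{main}
The variety $Y^\circ$ is non-empty, smooth and irreducible of dimension
$m$. It is birational to a Calabi-Yau variety $Y$, whose canonical
sheaf is generated by the residue of $\eta$ along $Y^\circ$. Moreover
$$E_{st}(Y;u,v)=(-u)^mE_{red}(X;u^{-1},v).$$
\end{theo}

By (\ref{red}), the right hand side is
\begin{equation}\label{explicit}
(-u)^mA_{red}(v/u)+(uv)^{1-r}H(uv,1).
\end{equation}
So the vanishing cohomology of $X$ becomes the vertical axis of the
stringy Hodge diamond of $Y$. For $m\ge 3$ we get
$h^{m-1,1}_{st}(Y)=0$, so that $Y$ is rigid in the stringy sense.

\section{First properties of the mirror}

\subsection{Transversality}

\begin{lemm}\label{trans}
The divisors $\{W_\alpha=0\}$ of $V$ are smooth and meet transversally.
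In particular $Y^\circ$ is either empty or smooth of pure dimension $m$.
\end{lemm}

\proof Suppose that $\sum\lambda_idw_i$ vanishes at a point of $U$,
for some non-zero $\lambda\in\CC^n$. We claim that all the
$\lambda_iw_i$ are equal and non-zero at that point. When $\lambda$ is
constant on the blocks, this shows that no $W_\alpha$ vanishes, and the
lemma follows.

Let $\phi_i$ be the last row of $g_i^{-1}$. Any $k$ consecutive linear
forms $\phi_i$ are independent, and the identities
$g_i^{-1}=C_ig_{i+1}^{-1}$ give
$$\phi_i=\sum_{j=1}^ka_{i+j-1,j}\phi_{i+j}.$$
Move $x_{i+k}$ in a direction $\xi$, and its translates accordingly.
To first order $w_i$ changes by $\phi_i(\xi)$, and $w_{i+j}$ by
$-a_{i+j,j}\phi_{i+j}(\xi)$ for $1\le j\le k$. We deduce that
$$\lambda_ia_{i+j-1,j}=\lambda_{i+j}a_{i+j,j}\qquad\text{for all } i,j.$$
The case $j=k$, together with the coprimality of $k$ and $n$, shows
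that no $\lambda_i$ vanishes. Using the action of $T$ we may then
suppose that $\lambda_i=1$ for all $i$. The equations now say that the
$C_i$ are all equal to the same matrix $C$. Since $C^n=z$, hypothesis
(H) implies that $\tr C\ne 0$. \qed

\subsection{A projective model}

\begin{lemm}\label{model}
Each component of $Y^\circ$ has a normal projective birational model
on which the residue of $\eta$ vanishes along no divisor.
\end{lemm}

\proof Let $\Delta_i\subset B$ be the divisor defined by the Pl\"ucker
coordinate in the numerator of $w_i$. Let $L$ be the total space of
$\bigoplus_i\cO_B(-\Delta_i)$. The torsor $U$ is the complement in $L$
of the $n$ coordinate hyperplane bundles and of the divisors
$\{p_j=0\}$, and the $w_i$ extend to regular functions on $L$. The
function $w_1\cdots w_n/z$ comes from $B$, where its divisor is
$\sum\Delta_i-\sum\{p_j=0\}$. Hence $z$ has a simple zero along each
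boundary divisor of $U$ in $L$. The form $\Omega_\Sigma\wedge dz/z$ has
a simple pole along each of them.

Projectivizing each of the $r$ blocks of $L$, we get a smooth
projective compactification $B'$ of $U/T_r$. Let $B''\supset V$ be its
normalization in the function field of $V$. The pluricanonical form
$\eta^{\otimes d}$ descends to $B'$. It has no zeros, and its order
along each boundary divisor is at most $1-d$. The ramification index
of $B''\ra B'$ along these divisors is $d$. So $\eta$ has no zeros on
$B''$.

Now suppose that a top form on a normal variety has no zeros, and has
a simple pole along a prime divisor. Then its residue has no zeros on
the normalization of that divisor. This is the effectivity of the
different \cite[Section 4.1]{kol}. By Lemma \ref{trans}, we can apply
it $r$ times. \qed

\subsection{A toric chart}

\begin{lemm}\label{toric}
Let $D$ be a prime divisor on a smooth birational model of $V$. Then
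$\Omega_V$ has at most a simple pole along $D$. If it has one, then
$\zeta$ also has a pole along $D$.
\end{lemm}

\proof We use the chart of \cite[Sections 6 and 8]{mr}, see also
\cite{rw}. It is an open torus of $\Sigma^\circ$, with coordinates
$\xi_{a,b}$ for $1\le a\le k$ and $1\le b\le n-k$, which are ratios of
Pl\"ucker coordinates. The form $\Omega_\Sigma$ is a constant multiple
of its logarithmic volume form. Up to order and signs, the $w_i$ are
$$\xi_{1,1},\qquad \sum_b\frac{\xi_{a+1,b}}{\xi_{a,b}}\;\;(a<k),\qquad
\sum_a\frac{\xi_{a,b+1}}{\xi_{a,b}}\;\;(b<n-k),\qquad\frac{z}{\xi_{k,n-k}}.$$
These monomials are the arrows of a rectangular grid with one source
and one sink. Their product along any path from the source to the sink
is $z=s^d$.

Dividing the torus with coordinates $(\xi,s)$ by $T_r$, we get an open
torus in $V$ on which $\Omega_V$ is logarithmic. So $\Omega_V$ has at
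most simple poles, and only along monomial valuations. Such a
valuation is a non-zero weight $\nu$ on $(\xi,s)$, taken modulo the
cocharacters of $T_r$. Normalize it so that the minimal weight of a
monomial of each $W_\alpha$ is zero. Then all the arrows have
non-negative weight, and one of them has positive weight. Every arrow
lies on a path, so $\nu(s)>0$ and $\nu(\zeta)=-\nu(s)<0$. \qed

\section{Exponential sums}

\subsection{An oscillatory integral}

Let $F$ be an unramified extension of $\QQ_p$, with ring of integers
$\fo$, maximal ideal $\fp$ and residue field $\FF_q$. We always discard
finitely many primes $p$. The additive Haar measure gives volume one
to $\fo$. Let $\psi$ be a character of $F$ which is trivial on $\fp$
but not on $\fo$. We use the same letter for the induced character of
$\FF_q$. Set
$$\chi_l(q)=\sum_b(-q)^b\chi(\Sigma,\Omega^b_\Sigma(l)),\qquad
K(z)=\sum_{x\in\Sigma^\circ(\FF_q)}\psi(W(x,z)).$$
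The {\it height} of a point of $U(F)$ is
$\hgt=\max_{i,j}(-\val(a_{i,j})/j)$. The points of bounded height for
which $\val z$ has a given value form a compact open set. This set is
stable under $T(\fo)$.

\begin{prop}\label{bessel}
Let $\rho\ge 0$.
\begin{enumerate}
\item For $z\in F^*$ of valuation $l\ge 0$,
$$\int_{x\in\Sigma^\circ(F),\;\hgt(x,z)\le\rho}\psi(W)|\Omega_\Sigma|=
\begin{cases}q^{-N}K(z\bmod\fp)&\text{if }l=0,\\
(-q)^{-N}\chi_l(q)&\text{if }l>0.\end{cases}$$
\item For $l<0$, the integral of $\psi(W)|\Omega|$ over the subset
$\{\val s=l,\;\hgt\le\rho\}$ of $U_d(F)$ is zero.
\item Let $T_\sigma\subset GL_k(\FF_q)$ be the maximal torus of type
$\sigma\in\fS_k$. Then
$$K(z)=\frac{q^{-k(k-1)/2}}{k!}\sum_{\sigma\in\fS_k}\sgn(\sigma)^n
\sum_{\substack{y_1,\ldots,y_n\in T_\sigma\\ y_1\cdots y_n=z}}
\psi\big(\tr(y_1+\cdots+y_n)\big).$$
\end{enumerate}
\end{prop}

The proof is given in the Appendix. Assertion (3) says that $K(z)$ is,
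up to a normalization, the trace of Frobenius on the $k$-th exterior
power of the rank $n$ Kloosterman sheaf. In that form it is known
\cite{hny,lt,zel}.

\subsection{The Kloosterman moment}

We will pass from point counts to Hodge polynomials by a theorem of
Katz \cite{katz}. If two separated schemes of finite type over $\ZZ$
have the same number of points over all finite fields of large
characteristic, then their complex fibers have the same
$E$-polynomial. This extends at once to linear combinations whose
coefficients are rational functions of $q$, with $q$ replaced by $uv$.

Consider the sum
$$S=\sum_{s\in\FF_q^*}K(s^d)=\sum_{U_d(\FF_q)}\psi(W).$$
The diagonal of $T_r$ acts on $W$ with weight one. So $S$ is the number
of points of $\{W=0\}$ minus that of $\{W=1\}$. Let $E_S$ be the
difference of the corresponding $E$-polynomials.

\begin{lemm}\label{moment}
The polynomial $E_S$ has total degree at most $N+1$, and
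$E_S(u,1)=(-1)^mR(u)$.
\end{lemm}

\proof Let $\TT$ be the torus with coordinates $s$ and $y_{b,i}$, for
$1\le b\le k$ and $1\le i\le n$, subject to the $k$ relations
$\prod_iy_{b,i}=s^d$. The group $\fS_k$ permutes the indices $b$. Give
degree one to the $y_{b,i}$ and degree $r$ to $s$. Let $\bar\TT$ be the
quotient by the corresponding $\GG_m$, of dimension $\delta=k(n-1)$.
Let $Z\subset\bar\TT$ be the hypersurface defined by $f=\sum y_{b,i}$.

The sum of $\psi(f)$ over a $\GG_m$-orbit is $q-1$ if $f$ vanishes on
it, and $-1$ otherwise. So Proposition \ref{bessel}(3) gives
$$q^{k(k-1)/2}S=\frac1{k!}\sum_\sigma\sgn(\sigma)^n
\big(q\,\#Z^\sigma(\FF_q)-\#\bar\TT^\sigma(\FF_q)\big),$$
where the superscript denotes the twisted form. These averages can be
expressed through the point counts of the quotients by the symmetric
and alternating groups. By the theorem of Katz,
$(uv)^{k(k-1)/2}E_S$ is the multiplicity of $\sgn^n$ in the equivariant
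Hodge-Deligne polynomial
$$\mathcal E=uvE_{\fS_k}(Z)-E_{\fS_k}(\bar\TT).$$

We claim that $Z$ is non-degenerate for its Newton polytope. A proper
face omits at least one $y_{b,i}$ for each $b$, so its monomials are
independent. At a singular point of $Z$ itself, $y_{b,i}=y_b$ would not
depend on $i$, with $y_b^n=s^d$ and $\sum y_b=0$. This contradicts (H).

By the Lefschetz theorem of \cite{dk}, the Gysin maps
$H^i_c(Z)(-1)\ra H^{i+2}_c(\bar\TT)$ are isomorphisms for $i\ge\delta$.
So $\mathcal E$ has degree at most $\delta+1=N+1+k(k-1)$, which is our
first claim.

Let $M$ be the representation of $\fS_k$ on the characters of
$\bar\TT$. It is a sum of $n-1$ copies of the permutation
representation $\CC^k$. Stapledon's formula for the equivariant
$\chi_y$-genus \cite{sta} reads
$$\mathcal E(u,1)=(-1)^{\delta-1}\det(M)\varphi(u).$$
Here $\varphi(t)$ is $(1-t)\det(1-t\sigma|M)$ times the equivariant
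Ehrhart series of the Newton polytope.

The Ehrhart ring is $\CC[y,s]/(\prod_iy_{b,i}-s^d)_b$. Indeed this
complete intersection is smooth in codimension one, hence normal, and
$s$ is integral over the subring generated by the $y_{b,i}$. With
determinants taken on $\CC^k$, we get
$$\varphi(t)=\frac{1-t}{1-t^r}\cdot\frac{\det(1-t^n\sigma)}{\det(1-t\sigma)}.$$
The last factor is the graded character of $(\CC[y]/y^n)^{\otimes k}$,
in which the sign has multiplicity $t^{k(k-1)/2}P_\Sigma(t)$. Since
$\det(M)=\sgn^{n-1}$ and $\delta-1\equiv m$ modulo two, the second claim
follows. \qed

\subsection{Degenerate sums}

\begin{lemm}\label{empty}
If $Y^\circ$ is empty, then $E_S$ is a polynomial in $uv$.
\end{lemm}

\proof If $d\ge 2$, a point where no $w_i$ vanishes can be moved by $T$
to a point where all the $W_\alpha$ vanish. So we may suppose that
$d=1$. For $I\subset\{1,\ldots,n\}$, let $S_I$ be the sum of
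$\psi(\sum_{i\in I}w_i)$ over $U(\FF_q)$. By orthogonality of
characters and the action of $T$,
$$q^n\,\#\{w_1=\cdots=w_n=0\}=\sum_I(q-1)^{|I|}S_I.$$
It suffices to prove that $S_I$ is a fixed polynomial in $q$ when $I$
is a proper subset. By cyclic symmetry we may suppose that $I$ omits
$n-k+1$, the only index for which $w_i$ depends on $z$.

Let $\Lambda\subset\FF_q^n$ be the row space of $(x_1,\ldots,x_n)$, and
let $\mathcal F^0$ be the standard flag. Define a complete flag by
$$\mathcal F_j=\Lambda\cap\mathcal F^0_{n-k+j}\quad(j\le k),\qquad
\mathcal F_j=\Lambda+\mathcal F^0_{j-k}\quad(j\ge k).$$
This identifies the set of those $\Lambda$ which are transverse to
$\mathcal F^0_{n-k}$ with a Schubert cell of the flag variety. The
other $n-1$ conditions defining $\Sigma^\circ$ say that
$\mathcal F=\gamma\mathcal F^0$ for a lower unitriangular matrix
$\gamma$. Up to sign, the subdiagonal entries of $\gamma$ are the $w_i$
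with $i\ne n-k+1$. So our summand is a character $\psi_I$ of the lower
unitriangular group.

Consider the functions on flags which transform under this group by
$\psi_I$. They have a basis indexed by those coordinate flags whose
orbit supports such a function, each basis element taking the value $1$
at its coordinate flag. A simple Hecke operator, evaluated at a
coordinate flag, is a sum over the other points of a projective line.
This line consists of one coordinate flag and of the orbit of another
one under a root subgroup. So the matrix of the operator has entries
among $0,\pm1,q-1,q$, in positions which do not depend on the field.
Finally $S_I/(q-1)$ is an entry of the product of these matrices along
a reduced word for our Schubert cell. \qed

\section{Proof of the main theorem}

By Lemma \ref{trans} we can choose a smooth projective compactification
$\bar V$ of $V$ over $\QQ$, in which the boundary and the closures of the
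$\{W_\alpha=0\}$ form a simple normal crossing divisor $\sum D_j$. Write
$$\mathrm{div}(\eta)=\sum(b_j-1)D_j,\qquad\mathrm{div}(\zeta)=\sum c_jD_j.$$
The divisors coming from the $\{W_\alpha=0\}$ have $b_j=0$ and $c_j=1$.

\subsection{A zeta function}

For real $t>0$, consider the integral
$$I(t)=\int_{V(F)}t^{-\val\zeta}|\Omega_V|=\int_{V(F)}(qt)^{-\val\zeta}|\eta|.$$
It is a Laurent series in $t$ with non-negative coefficients. For large
$p$, integration over the residue discs of $\bar V$ gives Denef's
formula \cite{den}
\begin{equation}\label{denef}
I(t)=q^{-m-r}\sum_K\#D_K^\circ(\FF_q)\prod_{j\in K}
\frac{q-1}{q^{b_j}(qt)^{c_j}-1}.
\end{equation}
The integral converges when $q^{b_j}(qt)^{c_j}>1$ for all $j$. This
condition is also necessary if every non-empty stratum has an
$\FF_q$-point. By Lemma \ref{toric} we have $b_j+c_j\ge 0$, with $c_j<0$
in case of equality. So $I(t)$ converges for $t$ slightly smaller than
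one.

Let $\psi_0(\lambda)$ be the average of $\psi(\epsilon\lambda)$ over
$\epsilon\in\fo^*$. It equals $1$ on $\fp$, $-1/(q-1)$ on $\fo^*$, and
$0$ outside $\fo$. Hence
$$\int_{F^*}\psi_0(\lambda)t^{\val\lambda}\Big|\frac{d\lambda}{\lambda}\Big|
=\frac{qt-1}{q(1-t)}.$$
Outside the divisors $\{W_\alpha=0\}$, the functions $W_\alpha$
trivialize the torsor $U_d\ra V$, and $s=W_1\cdots W_r/\zeta$. For $t$
slightly smaller than one, we get an absolutely convergent integral
\begin{equation}\label{mellin}
M(t):=\int_{U_d(F)}\prod_\alpha\psi_0(W_\alpha)\,t^{\val s}|\Omega|
=\Big(\frac{qt-1}{q(1-t)}\Big)^rI(t).
\end{equation}

The set $\{\val s=l,\;\hgt\le\rho\}$ is stable under $T_r(\fo)$, so
$\prod\psi_0(W_\alpha)$ and $\psi(W)$ have the same integral over it.
Let $\rho$ go to infinity. Dominated convergence and Proposition
\ref{bessel} give
$$M(t)=q^{-N-1}S+(1-q^{-1})(-q)^{-N}\sum_{l>0}\chi_{dl}(q)t^l.$$
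This series converges for $|t|<1$, since $\chi_l$ is polynomial in $l$.
By (\ref{mellin}), the Laurent series $I(t)$ therefore converges on the
whole annulus $1/q<|t|<1$. Its pole at $t=1/q$ has order at most $r$.

Choose $\FF_q$ so that all the non-empty strata have points. The terms
of (\ref{denef}) being positive, we deduce the following facts.
\begin{itemize}
\item All the $b_j$ are non-negative, and $c_j>0$ when $b_j=0$.
\item At most $r$ divisors with $b_j=0$ pass through any point.
\end{itemize}
Let $\mathcal J$ be the collection of sets $J$ of $r$ indices such that
$b_j=0$ for $j\in J$ and $D_J\ne\emptyset$. Put $c_J=\prod_{j\in J}c_j$.
Each $D_J$ is smooth and projective of dimension $m$. The residue of
$\eta$ is a holomorphic $m$-form on it, non-zero on every component.

Now multiply (\ref{denef}) by $(qt-1)^r$, and let $t$ go to $1/q$. For
every finite field of large characteristic we obtain
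\begin{equation}\label{count}
\sum_{J\in\mathcal J}\frac1{c_J}\sum_{K\supset J}\#D^\circ_K(\FF_q)
\prod_{j\in K\setminus J}\frac{q-1}{q^{b_j}-1}=q^{m+r}M(1/q).
\end{equation}

\subsection{The Fano hypersurface appears}

Let $\lambda=\sum(-q)^b\Omega_\Sigma^b$ and $\ell=\cO_\Sigma(-d)$ in the
rational Grothendieck ring of $\Sigma$. Since $\ell-1$ is nilpotent,
$$\sum_{l>0}\chi_{dl}(q)q^{-l}=-\chi\Big(\frac{\lambda}{1-q\ell}\Big).$$
On the other hand, the conormal sequence of $X$ gives
$$E(X;q,1)=\chi\Big(\lambda\frac{1-\ell}{1-q\ell}\Big)
=\frac1qP_\Sigma(q)+\frac{q-1}q\,\chi\Big(\frac\lambda{1-q\ell}\Big).$$
Therefore the right hand side of (\ref{count}) is
\begin{equation}\label{arith}
q^{-r}\Big(S+(-1)^m\big(qE(X;q,1)-P_\Sigma(q)\big)\Big).
\end{equation}
Let $E_J$ be the function defined by formula (\ref{stringy}) for $D_J$
and the residue of $\eta$. The theorem of Katz turns (\ref{count}) into
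\begin{equation}\label{almost}
\sum_{J\in\mathcal J}\frac{E_J}{c_J}
=(uv)^{-r}\big(E_S-(-1)^m\Pi(uv)\big)+(uv)^{1-r}H(uv,1).
\end{equation}

\subsection{Duality}

We conclude with a duality argument in the style of \cite{dk}. Let
$$\Delta=\sum_{J\in\mathcal J}\frac{E_J}{c_J}-(-u)^mE_{red}(X;u^{-1},v).$$
By the second expression in (\ref{stringy}), and by Poincar\'e duality
for $X$ and for the closed strata, we have
$\Delta(u,v)=(uv)^m\Delta(u^{-1},v^{-1})$. By (\ref{explicit}) and
(\ref{almost}),
\begin{equation}\label{delta}
\Delta=(uv)^{-r}\big(E_S-(-1)^m\Pi(uv)\big)-(-u)^mA_{red}(v/u).
\end{equation}
By Lemma \ref{moment}, this is a Laurent polynomial whose terms have
total degree at most $m$. Being self-dual, it is homogeneous of degree
$m$. The same lemma and (\ref{red}) give
$$\Delta(u,1)=(-1)^m\big(u^{-r}(R(u)-\Pi(u))-A_{red}(u)\big)=0.$$
Hence $\Delta=0$.

Since $m\ge1$ and $A_{red}(0)=1$, formula (\ref{delta}) now shows that
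$E_S$ contains the monomial $u^{m+r}v^r$. By Lemma \ref{empty},
$Y^\circ$ is not empty.

Next, the coefficient of $u^mv^0$ in the identity $\Delta=0$ gives
$$\sum_{J\in\mathcal J}\frac{h^{m,0}(D_J)}{c_J}=1.$$
Every component of every $D_J$ contributes a positive amount to this
sum. The closure of a component of $Y^\circ$ is a component of some
$D_J$ with $c_J=1$, so it contributes at least one. We conclude that
$\mathcal J$ has a single element $J$, and that $D_J$ is irreducible and
equal to the closure of $Y^\circ$.

Finally let $Y$ be the model given by Lemma \ref{model}. The residue of
$\eta$ has no zeros on $Y$. It is holomorphic on $D_J$, hence on every
resolution of $Y$. So it generates the canonical sheaf of $Y$, and $Y$
has canonical singularities. Thus $E_{st}(Y)=E_J$, and the identity
$\Delta=0$ is the one claimed in Theorem \ref{main}. \qed

\section{Rigid Calabi-Yau threefolds}

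Three of the Fano manifolds of Calabi-Yau type of \cite{im} satisfy our
hypotheses. Their middle Hodge numbers are $(1,h,h,1)$, where $h$ is
the number of moduli:
$$\begin{array}{lccl}
X & \dim X & h & Y\\
\text{cubic in }\PP^8 & 7 & 84 & \text{a triple cover of }(\PP^1)^3\\
\text{hyperplane section of }G(4,9) & 19 & 45 & \text{nine points in }\PP^3\\
\text{hyperplane section of }G(3,11) & 23 & 44 & \text{eleven points in }\PP^2
\end{array}$$
For the last two $h=\binom nk-n^2$, which is one less than the value
printed in the table of \cite{im}; see \cite{bfm} for the Hodge numbers
of these sections. In the first case $Y$ is birational to the quotient
of the cube of the Fermat elliptic curve by $(\ZZ/3)^2$, the known
mirror of the cubic sevenfold.

\begin{coro}\label{three}
In each of these cases, $Y^\circ$ is birational to a $\QQ$-factorial
terminal Calabi-Yau threefold $Y'$ of Picard number $h$, with
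$h^1(\cO_{Y'})=h^2(\cO_{Y'})=0$. The intersection cohomology group
$IH^3(Y')$ has Hodge numbers $(1,0,0,1)$.
\end{coro}

\proof Let $Y'$ be a $\QQ$-factorial terminalization of $Y$. Since
$m=3$ we have $A_{red}(t)=1+t^3$, and Theorem \ref{main} gives
$$E_{st}(Y')=1+h\,uv+h\,u^2v^2+u^3v^3-u^3-v^3.$$
The singularities of $Y'$ are isolated. Choose a log resolution
$\tilde Y\ra Y'$ which is an isomorphism over the smooth locus, with
exceptional divisor $D=D_1+\cdots+D_e$. All the discrepancies are
positive, so (\ref{stringy}) gives
$$E_{st}(Y')\equiv E(\tilde Y)-uv\sum_iE(D_i)\mod (uv)^2.$$
It follows that $h^{1,0}(\tilde Y)=h^{2,0}(\tilde Y)=0$ and
$h^{3,0}(\tilde Y)=1$, while
$$h^{1,1}(\tilde Y)=h+e,\qquad h^{2,1}(\tilde Y)=\sum_ih^{1,0}(D_i).$$
The first equality gives the Picard number of $Y'$. By the
decomposition theorem, $H^3(\tilde Y)\simeq IH^3(Y')\oplus H^3(D)$, and
$H^3(D)$ surjects onto $\bigoplus H^3(D_i)$. So the second equality
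shows that $IH^3(Y')$ has no part of type $(2,1)$. \qed

\medskip\noindent {\it Remark}. The proof also gives arithmetic
information. By (\ref{arith}), the stringy point count of $Y$ over
$\FF_q$ is a polynomial in $q$ plus $q^{-r}S$. So the periods of $Y$
should be governed by a moment of an exterior power of a Kloosterman
sheaf. The de Rham counterpart of that exterior power is the quantum
connection of $G(k,n)$ \cite{lt}, as mirror symmetry leads one to expect.

\section{Appendix: Proof of Proposition \ref{bessel}}

\noindent{\it First step: points of positive height}. Fix $z\in F^*$
and a value $\rho>0$ of the height. For real $t$, let $\fg_t$ be the
lattice of $k\times k$ matrices $M$ such that
$\val M_{ab}\ge t+\rho(a-b)$ for all $a,b$. Define $\fg_{t+}$ by strict
inequalities. Then $\fg_t\fg_{t'}\subset\fg_{t+t'}$, and the eigenvalues
of an element of $\fg_t$ have valuation at least $t$. A point has height
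at most $\rho$ exactly when all the $C_i$ belong to $\fg_{-\rho}$. We cut
the set of points of height $\rho$ into finitely many compact open
pieces, according to the classes of the $C_i$ modulo $\fg_{-\rho+}$.

Consider a piece where these classes are not all equal. Let $j$ be
minimal such that $\val(a_{i_0-1,j}-a_{i_0,j})=-j\rho$ for some $i_0$.
Put $h=i_0+k-j$. For $\epsilon\in\fp^{j\rho}$, replace $x_h$ by
$x_h+\epsilon x_{h+j-1}$, and its translates accordingly. For
$h-k<i\le h$, the frame $g_i$ becomes $g_i\gamma_i$, where
$$\gamma_i=1+\epsilon C_i\cdots C_{i+j-2}E_{h-i+1}\in1+\fg_\rho,$$
and $E_b$ is the $b$-th diagonal idempotent. Modulo $n$, the other
frames are unchanged, and we put $\gamma_i=1$ for them. So $C_i$ becomes
$\gamma_i^{-1}C_i\gamma_{i+1}\in C_i+\fg_0$, and our transformation is a
bijection of the piece. It preserves $|\Omega_\Sigma|$, since it
preserves the $|p_i|$ and comes from an element of $GL_n(F)$ whose
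determinant is a unit.

Modulo $\fp$, the function $W$ changes by
$$\sum_i\tr\big((C_{i-1}-C_i)(\gamma_i-1)\big)
=\epsilon\sum_{h-k<i\le h}(a_{i-1,j'}-a_{i,j'})\,\phi_i(x_{h+j-1}),$$
where $j'=i+k-h$, and $\phi_i$ is as in Lemma \ref{trans}. The factor
$\phi_i(x_{h+j-1})$ is zero for $j'>j$ and one for $j'=j$. For $j'<j$ it
has valuation at least $-(j-j')\rho$, so the corresponding term lies in
$\fp$ by the minimality of $j$. Hence $\psi(W)$ is multiplied by
$\psi(\epsilon(a_{i_0-1,j}-a_{i_0,j}))$, a non-trivial character of
$\epsilon$. The integral of $\psi(W)$ over the piece is therefore zero.

On a remaining piece, $C_1^n\equiv z$ modulo $\fg_{-n\rho+}$. By its
Newton polygon, $C_1$ has an eigenvalue of valuation $-\rho$. So
$\val z=-n\rho<0$. This already shows that in (1) we only need to
integrate over $\{\hgt\le0\}$.

Moreover $C_1^n/z\in1+\fg_{0+}$, so the ratios of the eigenvalues of
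$C_1$ are congruent to $n$-th roots of unity. For large $p$, hypothesis
(H) gives $\val\tr C_1=-\rho$, hence $\val W=-\rho<0$. Let $s$ vary with
$\val s=l<0$. The union of the remaining pieces is stable under the
diagonal subgroup $\fo^*\subset T_r(\fo)$, and the average of $\psi(W)$
under this group is $\psi_0(W)=0$. As there are no points of height at
most zero when $l<0$, this proves (2).

\medskip\noindent{\it Second step: a convolution on $GL_k$}. Suppose now
that $l=\val z\ge 0$. Let $\mathcal B(z)$ be the integral of
$\psi(W)|\Omega_\Sigma|$ over the set where all the $a_{i,j}$ are
integral. Put
$$c=q^{k(k-1)/2},\qquad\kappa=\prod_{i=1}^k(1-q^{-i}).$$
Let $\mathcal K=GL_k(\fo)$, let $I$ be its upper triangular Iwahori
subgroup, and let $I^+$ be the pro-$p$ radical of $I$. Let
$I'\subset I^+$ be the stabilizer of the first basis vector. Consider
the character $\theta(\gamma)=\psi(\sum_b\gamma_{b,b+1})$ of $I^+$. Let
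$e$ and $e'$ be $\theta$ times the Haar probability measures of $I^+$
and $I'$.

Let $\cH\subset M_k(\fo)$ be the set of matrices whose reduction has
ones on the subdiagonal and zeros below it. It is stable under left and
right multiplication by $I^+$, and $\psi\circ\tr$ transforms by $\theta$
on both sides. Every element of $\cH$ can be written uniquely as
$\gamma C$, with $\gamma\in I'$ and $C$ an integral companion matrix.
This decomposition respects the natural probability measures.

We define two measures on the monoid $M_k(\fo)$. The first one is
$\Phi=\psi(\tr g)dg$, where $dg$ is additive. It commutes with every
measure on $\mathcal K$. The second one is $\nu=\psi(\tr C)da$,
supported on the companion matrices. Averaging over $I^+$ shows that
$e*\Phi$ is the restriction of $\Phi$ to $\cH$. Since $\cH$ has volume
$1/c$, we get $e'*\nu=c\,\Phi*e$. As $e*e'=e$, we deduce by induction
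that
\begin{equation}\label{conv}
e'*\nu^{*n}=c^n\,\Phi^{*n}*e.
\end{equation}

Since $dx_{i+k}=|\det g_i|da_i$, the density of $\nu^{*n}$ at
$g\in GL_k(F)$ is
$$J(g)=\int\psi(W)\frac{dx_{k+1}\cdots dx_n}{|\det g_1\cdots\det g_n|}.$$
The integral is over the sequences with $g_1=1$, $g_{n+1}=g$ and
integral $a_{i,j}$. For $\gamma\in I^+$, replace $g_{n+1}$ by $g\gamma$
without changing $x_1,\ldots,x_n$. By descending induction $g_i$ becomes
$g_i\gamma_i$, where $\gamma_{n+1}=\gamma$ and
$C_i\gamma_{i+1}=\gamma_iC_i'$ is the decomposition above. Since
$\gamma_1=1$, we get $J(g\gamma)=J(g)\theta(\gamma)$.

So $e'*\nu^{*n}$ and $\nu^{*n}$ have the same density at the central
element $z$. There
$\prod\det g_i=\pm z^{k(k-1)/2}\prod p_i$. For a function $f$ on
$GL_k(\FF_q)$, let $D(f)$ be the density at $z$, with respect to $dg$, of
the convolution of $\Phi^{*n}$ with $f$ times the Haar probability
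measure of $\mathcal K$. It only depends on the average of $f$ under
conjugation. The average of $e$ is the Gelfand-Graev character
$\Gamma=\mathrm{Ind}_{I^+}^{\mathcal K}\theta$. Hence (\ref{conv}) gives
\begin{equation}\label{gg}
\mathcal B(z)=c^{n-l}D(\Gamma).
\end{equation}

\medskip\noindent{\it Third step: $l=0$}. In this case all the $C_i$ lie
in $\mathcal K$, so $\mathcal B(z)=q^{-N}K(z)$. The Deligne-Lusztig
characters $R_\sigma(\chi)$, for $\chi$ a character of $T_\sigma$,
satisfy \cite{dl}
$$\Gamma=\frac1{k!}\sum_{\sigma,\chi}\sgn(\sigma)R_\sigma(\chi),\qquad
R_\sigma(\chi)(z)=\sgn(\sigma)\chi(z)\frac{\kappa q^{k(k+1)/2}}{|T_\sigma|}.$$
By Kondo's formula \cite{kon,bk}, convolution with $\psi\circ\tr$ for the
counting measure multiplies $R_\sigma(\chi)$ by
$$\sgn(\sigma)\,c\sum_{y\in T_\sigma}\psi(\tr y)\chi(y)^{-1}.$$
Now $D(\Gamma)=\kappa^{-1}q^{-nk^2}((\psi\circ\tr)^{*n}*\Gamma)(z)$.
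Substituting in (\ref{gg}) and summing over $\chi$, we obtain (3).

\medskip\noindent{\it Fourth step: $l>0$, reduction to the Steinberg
character}. The character $\Gamma$ is the sum of the generic irreducible
characters. Each of them is parabolically induced from some
$\pi\boxtimes\mathrm{St}_b$. Here $\mathrm{St}_b$ is the Steinberg
representation of $GL_b(\FF_q)$, and the cuspidal support of the
representation $\pi$ of $GL_{k-b}(\FF_q)$ does not contain the trivial
character of $GL_1$. We claim that $D$ kills this character if $b<k$.

Let $e_\pi$ be the idempotent attached to $\pi\boxtimes\mathrm{St}_b$ on
the corresponding parahoric subgroup. Its average under conjugation is
proportional to our character. Averaging over the unipotent radical
shows that $\Phi*e_\pi$ is supported on matrices whose reduction is
block upper triangular.

The first diagonal block $A$ of the reduction must also be invertible.
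Indeed, suppose that its kernel contains a line. Then
$\gamma\mapsto\psi(\tr A\gamma)$ is invariant under left translation by
the group of automorphisms which induce the identity modulo that line.
By the condition on the cuspidal support, this group has no non-zero
fixed vector in $\pi$ or in its dual.

So $\Phi*e_\pi$ is supported on a semigroup which does not contain $z$.
The same is true of $(\Phi*e_\pi)^{*n}=\Phi^{*n}*e_\pi$, and the claim
follows. Therefore $D(\Gamma)=D(\mathrm{St}_k)=D(e_-)$, where $e_-$ is the
sign idempotent of the finite Iwahori-Hecke algebra. As a function,
$e_-$ takes the value $\mathrm{St}_k(1)=c$ at the identity.

\medskip\noindent{\it Fifth step: Hall-Littlewood polynomials}. As in
\cite{gj}, we let $\Phi$ act on an unramified principal series, treating
each value of $\val\det$ separately. Let $\chi_1,\ldots,\chi_k$ be the
inducing characters, and put $y_a=q^{-(k+1)/2}\chi_a(p)$. The Haar measure
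giving volume one to $\mathcal K$ is $dg/(\kappa|\det g|^k)$.

Apply $\Phi$ to an $I$-fixed vector, evaluate at $1$, and use the
Iwasawa decomposition $g=\beta\gamma$. Integration over the entries of
$\beta$ above the diagonal forces $\gamma\in I$, and $I$ has volume
$(q-1)^kq^{-k(k+1)/2}/\kappa$. The $a$-th diagonal entry contributes
$$-\frac1{q-1}+\frac{y_a}{1-y_a}=-\frac{1-qy_a}{(q-1)(1-y_a)}.$$
By conjugation invariance, the same computation applies at every point of
$\mathcal K$. So $\Phi$ acts on the $I$-fixed vectors by the scalar
$$(-1)^kq^{-k(k+1)/2}\prod_{a=1}^k\frac{1-qy_a}{1-y_a}.$$
An element of the Iwahori-Hecke algebra is determined by its action on
these representations. So $\Phi$ acts on $e_-$ through the central
element defined by this symmetric function. By the Cauchy identity
\cite[III.4]{mac},
$$\Phi^{*n}*e_-=(-1)^{kn}q^{-nk(k+1)/2}\sum_\lambda
Q_\lambda(1^n;q)P_\lambda(y;q)e_-.$$

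We claim that $P_\lambda(y;q)e_-$ is supported on the double coset
$\mathcal Kp^\lambda\mathcal K$. For $P_\lambda(y;q^{-1})e_+$, with $e_+$
the spherical idempotent, this is Macdonald's formula. That formula holds
in the generic affine Hecke algebra, with relations
$(H_i-\mathsf v)(H_i+\mathsf v^{-1})=0$ and $\mathsf v^2=q$, see
\cite{nr}. The substitution $\mathsf v\mapsto-\mathsf v^{-1}$ is a ring
automorphism which fixes the standard basis and the Bernstein elements,
and exchanges $e_+$ and $e_-$. Since $P_\lambda$ is homogeneous, the claim
follows.

Only $\lambda=(l^k)$ can therefore contribute at $z$. We have
$P_{(l^k)}(y;q)=(y_1\cdots y_k)^l$, which is $q^{-lk(k+1)/2}$ times the
translation by $p^l$. Going back to the additive measure, we get
$$D(\Gamma)=(-1)^{kn}\kappa^{-1}q^{lk^2-(n+l)k(k+1)/2}\,c\;Q_{(l^k)}(1^n;q).$$
Now $Q_{(l^k)}=\prod_{i=1}^k(1-q^i)P_{(l^k)}
=(-1)^kq^{k(k+1)/2}\kappa P_{(l^k)}$. So (\ref{gg}) becomes
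$$\mathcal B(z)=(-q)^{-N}P_{(l^k)}(1^n;q).$$
Finally, by \cite[III.2]{mac},
$$P_{(l^k)}(t_1,\ldots,t_n;q)=\sum_{|L|=k}\;\prod_{i\in L}t_i^l
\prod_{i\in L,\,j\notin L}\frac{1-qt_j/t_i}{1-t_j/t_i},$$
where $L$ runs over the subsets of $\{1,\ldots,n\}$ of size $k$. This is
the Atiyah-Bott fixed point formula for the equivariant Euler
characteristic of $\sum_b(-q)^b\Omega_\Sigma^b(l)$. Hence
$P_{(l^k)}(1^n;q)=\chi_l(q)$, which completes the proof of (1). \qed

\end{document}
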